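\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}

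\title[Critical stochastic Navier--Stokes on the plane]{Critical stochastic Navier--Stokes on the plane: a short proof of tightness and non-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the stationary stochastic Navier--Stokes equation on $\R^2$ with conservative noise, regularised at scale $N$ and with coupling constant $\hat\lambda/\sqrt{\log N}$. Cannizzaro and Kiedrowski proved that its solutions are tight and that the time integral of the nonlinearity stays of order one as $N\to\infty$. We give a short proof of this theorem. One Gaussian integration by parts puts the generator in divergence form, with the stream function as coefficient, and this replaces all computations in Fock space. The lower bound then follows from the Cauchy--Schwarz inequality against one explicit random variable. The resulting bounds hold at every fixed time, and not only after a Laplace transform.
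\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional incompressible fluid in thermal equilibrium is modelled by the equation
\begin{equation}\label{e:sns}
\partial_t v=\tfrac12\Delta v-\hat\lambda\, v\cdot\nabla v+\nabla p-\nabla^\perp\xi\,,\qquad \nabla\cdot v=0\,,
\end{equation}
where $\xi$ is a space-time white noise on $\R_+\times\R^2$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\hat\lambda>0$. Formally, divergence-free white noise is invariant for~\eqref{e:sns}, and diffusive rescaling leaves the equation unchanged. It is therefore \emph{critical}, and has to be regularised.

Hyperviscous versions of~\eqref{e:sns} were solved in~\cite{GJ,GT}. The critical equation was studied by Cannizzaro and Kiedrowski~\cite{CK}, who adapted the method of~\cite{CES} to show that in the weak coupling regime the nonlinearity neither explodes nor disappears. Jin and Perkowski~\cite{JP} carried the same method over to dimension $d\ge3$. On a fixed torus and with a sharp Fourier cut-off, Kotitsas, Romito, Yang and Zhu~\cite{KRYZ}, following~\cite{CGT}, went further and identified the limit as a stochastic heat equation with enhanced viscosity. The results of~\cite{CK,JP,KRYZ} all rest on explicit formulas for the action of the generator on Wiener chaos. Our purpose is to prove the main theorem of~\cite{CK} without them.

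We use the vorticity $\omega=\nabla^\perp\cdot v$, from which the velocity is recovered by the Biot--Savart law $v=K*\omega=\nabla^\perp\Delta^{-1}\omega$. For $N\geq2$, the regularised equation is
\begin{equation}\label{e:vort}
\partial_t\omega^N=\tfrac12\Delta\omega^N-\lambda_N\,\cN^N[\omega^N]-\Delta\xi\,,\qquad \lambda_N=\frac{\hat\lambda}{\sqrt{\log N}}\,,
\end{equation}
where
\[
\cN^N[\omega]=\dv\,\rho^N*\big((K*\rho^N*\omega)\,(\rho^N*\omega)\big)
\]
and the mollifier is as in~\cite{CK}.

\begin{assumption}\label{a:mol}
The function $\rho^N\in\cS(\R^2)$ is radial, $\|\rho^N\|_{L^1}=1$, and $\hat\rho^N$ has compact support in $\{1/N<|k|<N\}$. There is $c_\rho>0$, independent of $N$, such that $|\hat\rho^N(k)|\ge c_\rho$ for $2/N<|k|<N/2$.
\end{assumption}

The rapid decay of $\rho^N$, which is implicit in~\cite{CK}, gives a meaning to $\cN^N[\omega]$ for every $\omega\in\cS'(\R^2)$. Note that $|\hat\rho^N|\le1$ and $K*\rho^N\in\cS(\R^2;\R^2)$.

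Let $\mu$ be the law of the centred Gaussian field whose variance against $\phi$ is $\|\nabla\phi\|_{L^2}^2$. By a \emph{stationary solution} of~\eqref{e:vort} we mean a process $\omega^N\in C(\R_+,\cS'(\R^2))$ which has law $\mu$ at every time and satisfies, for all $\phi\in\cS(\R^2)$,
\begin{equation}\label{e:weak}
\omega^N_t(\phi)=\omega^N_0(\phi)+\frac12\int_0^t\omega^N_s(\Delta\phi)\dd s-\cB^N_t(\phi)-W_t(\Delta\phi)\,.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2(\R^2)$, independent of $\omega^N_0$, and
\[
\cB^N_t(\phi)=\lambda_N\int_0^t\cN^N[\omega^N_s](\phi)\dd s\,.
\]
Such a solution exists and is unique in law, as we show in Proposition~\ref{p:plane}.

\begin{theorem}\label{thm:main}
Let $\hat\lambda>0$, let Assumption~\ref{a:mol} hold, and let $\omega^N$ be the stationary solution of~\eqref{e:vort}. For every $T>0$, the laws of the pairs $(\omega^N,\cB^N)$ are tight in $C([0,T],\cS'(\R^2))^2$. Every limit point $(\omega,\cB)$ satisfies, for all $t\ge0$ and $\phi\in\cS(\R^2)$,
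\begin{equation}\label{e:fixed}
\frac{c_\rho^6}{4\pi(1+4\hat\lambda^2)}\,\hat\lambda^2\,t\,\|\phi\|_{\dot H^2}^2\;\le\;\Ex\big[|\cB_t(\phi)|^2\big]\;\le\;4\,\hat\lambda^2\,t\,\|\phi\|_{\dot H^2}^2\,.
\end{equation}
In particular, with $C=4\pi(1+4\hat\lambda^2)c_\rho^{-6}$, for all $\kappa>0$ and $\phi\in\cS(\R^2)$,
\begin{equation}\label{e:laplace}
C^{-1}\frac{\hat\lambda^2}{\kappa^2}\|\phi\|_{\dot H^2}^2\;\le\;\int_0^\infty e^{-\kappa t}\,\Ex\big[|\cB_t(\phi)|^2\big]\dd t\;\le\;C\,\frac{\hat\lambda^2}{\kappa^2}\|\phi\|_{\dot H^2}^2\,.
\end{equation}
\end{theorem}

Tightness and~\eqref{e:laplace} form the main theorem of~\cite{CK}, while~\eqref{e:fixed} is stronger. Section~\ref{s:stat} reduces the problem to a finite-dimensional diffusion $X$, and Section~\ref{s:est} contains the estimates. These rely on two observations.

The first (Lemma~\ref{l:div}) is that the antisymmetric part of the generator is in divergence form, with a coefficient given by $\lambda_N$ times the mollified stream function. The stream function is a Gaussian free field, so this coefficient has bounded variance precisely because $\lambda_N$ is of order $1/\sqrt{\log N}$. Every bound we need on the generator then follows from the Cauchy--Schwarz inequality.

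The second (Lemma~\ref{l:Y}) is that, for a polynomial $G$, there is an explicit random variable $Y$ with $\Ex[Y\,|\,X_s]=G(X_s)$ for \emph{all} $s\in[0,t]$. Its covariance with $\int_0^tF(X_s)\dd s$ is then a static Gaussian expectation. This gives the lower bound with no use of the resolvent of the full generator.

\begin{remark}
Several ingredients are borrowed. The periodic approximation and the final Fourier integral are as in~\cite{CK}, and the former goes back to~\cite{FQ}. Our proof of its convergence is a Gronwall argument in the spirit of Yudovich~\cite{Yud}; see~\cite{CKM} for an infinite-volume theory of regularised Burgers equations. The upper bound uses forward and backward martingales~\cite{LZ}, that is, the It\^o trick of~\cite{GJ}. Writing a divergence-free drift in terms of a stream matrix is classical for passive tracers~\cite{FP,KLO}, and Lemma~\ref{l:div} applies this device on the space of vorticity fields. The estimate it yields is a low-degree case of the graded sector condition, see e.g.~\cite{KRYZ}. Lemma~\ref{l:Y} provides a fixed-time counterpart of the variational bound of~\cite{LQSY} used in~\cite{CES,CK}; a related long-time formula is in~\cite{DGS}. Testing against an auxiliary stochastic integral is also how Dieball and Godec~\cite{DG,DG2} prove thermodynamic uncertainty relations.
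\end{remark}

\subsection*{Notations and Gaussian preliminaries}
We set $\hat\phi(k)=\int_{\R^2}\phi(x)e^{-ik\cdot x}\dd x$, $k^\perp=(k_2,-k_1)$ and $\|\phi\|_{\dot H^2}=\|\Delta\phi\|_{L^2(\R^2)}$. Other normalisations of the Fourier transform or of $K$ only change $c_\rho$ and $\hat\lambda$ by constant factors. For $M\in\N$, let $\T_M^2$ be the torus of side $2\pi M$, let $|\T^2_M|$ be its area, and write $\|\cdot\|$ for the norm of $L^2(\T^2_M)$. Functions on $\T^2_M$ are identified with periodic functions on $\R^2$. Sums over frequencies run over $M^{-1}\Z^2$, so that $|\T^2_M|^{-1}\sum_k$ is a Riemann sum for $(2\pi)^{-2}\int\mathrm dk$.

A real Gaussian variable $Z$, centred or not, satisfies $\E Z^4\le3(\E Z^2)^2$. By the Cauchy--Schwarz inequality and summation over components, any two Gaussian vectors $Z,Z'$ therefore satisfy
\begin{equation}\label{e:gauss}
\E\big[|Z|^2|Z'|^2\big]\le3\,\E\big[|Z|^2\big]\,\E\big[|Z'|^2\big]\,.
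\end{equation}

\section{Stationary solutions of the regularised equation}\label{s:stat}

In this section $N$ is fixed, and we drop it from $\rho^N$, $\lambda_N$ and $\cN^N$. We first write the periodic equation as a finite-dimensional diffusion, and then show that any stationary solution on the plane is a limit of periodic ones.

\subsection{The regularised vorticity equation on $\T^2_M$}

Let $H$ be the space of real trigonometric polynomials on $\T^2_M$ with frequencies $0<|k|<N$, equipped with the scalar product $\int\nabla a\cdot\nabla b$. Fix an orthonormal basis $e_1,\dots,e_n$ of $H$ with $-\Delta e_j=q_je_j$. Write $\bar a=\rho*a$ and $\{a,b\}=\nabla^\perp a\cdot\nabla b$, and define on $H$ the trilinear form
\[
\cT(a,b,c)=\lambda\sum_{i=1}^2\int_{\T^2_M}\bar a\,\{\partial_i\bar b,\partial_i\bar c\}\dd x\,.
\]

\begin{lemma}\label{l:T}
For all $a,b,c\in H$ and $j\le n$,
\begin{gather}
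\cT(a,b,c)=-\cT(a,c,b)\,,\qquad |\cT(a,b,c)|\le\|\Delta b\|\,\|\lambda\bar a\,\nabla^2\bar c\|\,,\label{e:T1}\\
\int_{\T^2_M}\lambda\,\cN[-\Delta a]\,c=\lambda\int_{\T^2_M}\{\bar a,\Delta\bar a\}\,\bar c=-\cT(a,a,c)\,,\qquad \cT(e_j,e_j,c)=0\,.\label{e:T2}
\end{gather}
\end{lemma}

\begin{proof}
The bracket is antisymmetric, $\sum_i|\{\partial_i\bar b,\partial_i\bar c\}|\le|\nabla^2\bar b|\,|\nabla^2\bar c|$ pointwise, and $\|\nabla^2\bar b\|=\|\Delta\bar b\|\le\|\Delta b\|$. This gives~\eqref{e:T1}. The first equality in~\eqref{e:T2} holds because $K*\Delta\bar a=\nabla^\perp\bar a$ and $\rho$ is even. For the second, write $\{\bar a,\Delta\bar a\}=\sum_i\partial_i\{\bar a,\partial_i\bar a\}$, integrate by parts, and use the identity $\int\{f,g\}h=\int f\{g,h\}$. Finally, $\Delta\bar e_j=-q_j\bar e_j$, so $\{\bar e_j,\Delta\bar e_j\}=0$.
\end{proof}

Consider~\eqref{e:vort} on $\T^2_M$. The nonlinearity takes values in $H$ and depends only on the projection of $\omega$ onto $H$. This projection is $-\Delta\Psi(X)$, where $X_j=\int_{\T^2_M}\omega\,e_j$ and
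\[
\Psi=\Psi(u)=\sum_j u_je_j\,,\qquad u\in\R^n\,,
\]
is the \emph{stream function}. By~\eqref{e:T2}, there are independent Brownian motions $w_j$ such that
\begin{equation}\label{e:sde}
\mathrm dX_j=\big(-\tfrac12q_jX_j+\beta_j(X)\big)\dd t+\sqrt{q_j}\dd w_j\,,\qquad \beta_j(u)=\cT(\Psi,\Psi,e_j)\,.
\end{equation}
The other non-zero modes are independent Ornstein--Uhlenbeck processes. The generator of $X$ is $\cL_0+\cA$, where
\[
\cL_0=\tfrac12\sum_jq_j(\partial_j^2-u_j\partial_j)\,,\qquad \cA=\sum_j\beta_j\partial_j\,.
\]
Let $\gamma$ be the standard Gaussian measure on $\R^n$. We write $\E$ for the expectation under $\gamma$, $\langle f,g\rangle=\E[fg]$, and $\Ex$ for expectations of processes. The next statement is classical.

\begin{proposition}\label{p:rev}
Equation~\eqref{e:sde} has a unique global solution, and $\gamma$ is invariant. If $X_0$ has law $\gamma$, then $(X_{t-s})_{s\in[0,t]}$ is the stationary diffusion with generator $\cL_0-\cA$.
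\end{proposition}

\begin{proof}
By Lemma~\ref{l:T},
\[
u\cdot\beta=\cT(\Psi,\Psi,\Psi)=0\,,\qquad \dv\beta=\sum_j\big(\cT(\Psi,e_j,e_j)-\cT(e_j,e_j,\Psi)\big)=0\,.
\]
The first identity and It\^o's formula for $|X|^2$ rule out explosion, for either sign of $\beta$. Together, the two identities make $\cA$ antisymmetric in $L^2(\gamma)$, and both persist if $\beta$ is multiplied by a smooth radial cut-off. After such a cut-off the drift is Lipschitz, so $C_c^\infty(\R^n)$ is a core for the Feller generators $\cL_0\pm\cA$~\cite[Theorem 8.2.5]{EK}. The two semigroups are thus adjoint in $L^2(\gamma)$. By non-explosion, this remains true when the cut-off is removed. Since both semigroups are conservative, both claims follow.
\end{proof}

From now on $X$ is stationary. For a polynomial $f$ on $\R^n$, set $Df=\sum_j(\partial_jf)\,e_j$ and
\[
\cE(f)=-\langle f,\cL_0f\rangle=\tfrac12\,\E\sum_jq_j(\partial_jf)^2=\tfrac12\,\E\|\Delta Df\|^2\,.
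\]
For $r\le s$, define
\begin{equation}\label{e:mart}
\begin{aligned}
\cM_{r,s}(f)&=f(X_s)-f(X_r)-\int_r^s(\cL_0+\cA)f(X_\tau)\dd\tau\,,\\
\hat\cM_{r,s}(f)&=f(X_r)-f(X_s)-\int_r^s(\cL_0-\cA)f(X_\tau)\dd\tau\,.
\end{aligned}
\end{equation}
By It\^o's formula and Proposition~\ref{p:rev}, these are increments of a forward and of a backward martingale. In particular, $\cM_{r,s}(f)$ has mean zero given $(X_\tau)_{\tau\le r}$, and $\hat\cM_{r,s}(f)$ has mean zero given $(X_\tau)_{\tau\ge s}$. Both have quadratic variation $\int_r^s\|\Delta Df(X_\tau)\|^2\dd\tau$, hence variance $2(s-r)\cE(f)$, and
\begin{equation}\label{e:sum}
\cM_{r,s}(f)+\hat\cM_{r,s}(f)=-2\int_r^s\cL_0f(X_\tau)\dd\tau\,.
\end{equation}

For $\phi\in\cS(\R^2)$, let $\phi_M=|\T^2_M|^{-1}\sum_{0<|k|<N}\hat\phi(k)e^{ik\cdot x}$ be the projection onto $H$ of its periodisation. Then $\limsup_{M}\|\Delta\phi_M\|\le\|\phi\|_{\dot H^2}$, and by~\eqref{e:T2} the periodic analogue of $\cB^N_t(\phi)$ is
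\begin{equation}\label{e:F}
\cB^{N,M}_t(\phi)=\int_0^tF(X_s)\dd s\,,\qquad F=-\cT(\Psi,\Psi,\phi_M)\,.
\end{equation}

\subsection{The regularised vorticity equation on $\R^2$}

\begin{proposition}\label{p:plane}
Equation~\eqref{e:vort} has a stationary solution, which is unique in law. Any stationary solution can be coupled with the stationary periodic ones so that $\cB^{N,M}_t(\phi)\to\cB^N_t(\phi)$ in $L^4$ as $M\to\infty$, for all $t\ge0$ and $\phi\in\cS(\R^2)$.
\end{proposition}

\begin{proof}
Let $\Lambda=(-\Delta)^{1/2}$ and $P_t=e^{t\Delta/2}$. Since $\Lambda\cS(\R^2)$ is dense in $L^2(\R^2)$, the initial condition can be written as $\phi\mapsto\eta(\Lambda\phi)$ for a white noise $\eta$ independent of $W$. For a continuous function $f=O(|x|^{-3})$, let $f^M$ be its periodisation multiplied by the indicator of $[-\pi M,\pi M)^2$, and let $f^\infty=f$. Then $f^M\to f$ in $L^2(\R^2)$. Moreover, $f\mapsto\eta(f^M)$ and $f\mapsto W_t(f^M)$ are a white noise and a cylindrical Wiener process on $\T^2_M$.

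Let $\omega^M$ be the stationary periodic solution built from these data. If a stationary solution on the plane is given, we call it $\omega^\infty$ and also allow $M=\infty$ below. Duhamel's formula reads
\begin{equation}\label{e:duh}
\omega^M_t(\phi)=\eta\big((\Lambda P_t\phi)^M\big)-\int_0^t\mathrm dW_s\big((\Delta P_{t-s}\phi)^M\big)-\lambda\int_0^t\cN[\omega^M_s](P_{t-s}\phi)\dd s\,.
\end{equation}
As $\Lambda P_t\phi$ and $\Delta P_s\phi$ are $O(|x|^{-3})$, uniformly in $s\le t$, the first two terms converge in $L^2$ as $M\to\infty$.

Set $V^M=(\rho*\omega^M,K*\rho*\omega^M)$, and let $\Pi(a,v)=av$ for $(a,v)\in\R\times\R^2$, so that $\cN[\omega^M]=\dv\rho*\Pi(V^M)$. Fix $T>0$. In this proof, constants may depend on $N$ and $T$. Applying~\eqref{e:duh} to translates of $\rho$ and $K*\rho$ gives, for $t\le T$,
\[
V^M_t(x)=Z^M_t(x)-\int_0^t\big(\Gamma_{t-s}*\Pi(V^M_s)\big)(x)\dd s\,,
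\]
where $Z^M_t(x)$ converges in $L^2$, and the kernel $\Gamma$ does not depend on $M$ and satisfies $|\Gamma_s(y)|\le C(1+|y|)^{-3}$.

By stationarity, the $V^M_t(x)$ are centred Gaussian vectors, with variance bounded uniformly in $M,t,x$. Let $V,V'$ be any two of them. We have $|\Pi(V)-\Pi(V')|\le(|V|+|V'|)|V-V'|$. Splitting according to whether $|V|+|V'|\le R$ gives, for every $R\geq1$,
\[
\Ex|\Pi(V)-\Pi(V')|\le R\,\Ex|V-V'|+Ce^{-R^2/C}\,.
\]
By dominated convergence, the bounded non-decreasing function
\[
\delta(t)=\sup_{s\le t,\;x\in\R^2}\ \limsup_{M,M'\to\infty}\Ex\big|V^M_s(x)-V^{M'}_s(x)\big|
\]
therefore satisfies $\delta(t)\le C\int_0^t\big(R\,\delta(s)+e^{-R^2/C}\big)\dd s$. Gronwall's lemma gives $\delta(T)\le CTe^{CRT-R^2/C}$, and letting $R\to\infty$ shows that $\delta(T)=0$. Thus $V^M_t(x)$ converges to a limit $V_t(x)$ in $L^1$ and, by the uniform Gaussian bounds, in every $L^p$ with $p<\infty$.

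If a stationary solution is given, then $V=V^\infty$. By dominated convergence, $\cB^{N,M}_t(\phi)\to\cB^N_t(\phi)$ in $L^4$ and, by~\eqref{e:duh}, $\omega^M_t(\phi)\to\omega^\infty_t(\phi)$ in $L^2$. This proves the last claim and uniqueness.

For existence, take a measurable version of $V$ and define $\omega_t(\phi)$ by the right-hand side of~\eqref{e:duh}, with $M=\infty$ and with $\dv\rho*\Pi(V_s)$ as the nonlinear term. This process is continuous in $\cS'(\R^2)$, because $\int_0^T\!\int(1+|y|)^{-3}|V_s(y)|^2\dd y\dd s<\infty$ almost surely. As before, $\omega^M_t(\phi)\to\omega_t(\phi)$ in $L^2$. Hence $(\rho*\omega,K*\rho*\omega)=V$ almost everywhere, so $\omega$ solves~\eqref{e:duh} and thus~\eqref{e:weak}. Moreover, $\omega_t(\phi)$ is centred Gaussian with variance $\lim_M\|(\Lambda\phi)^M\|_{L^2}^2=\|\nabla\phi\|_{L^2}^2$, so $\omega_t$ has law $\mu$.
\end{proof}

\section{The nonlinearity in the weak coupling limit}\label{s:est}

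We now prove Theorem~\ref{thm:main}. Each estimate is derived for the diffusion $X$ and then transferred to the plane by Proposition~\ref{p:plane}.

\subsection{The operator $\cA$}

Under $\gamma$ we can write
\begin{equation}\label{e:Psi}
\Psi(x)=|\T^2_M|^{-1/2}\sum_{0<|k|<N}\frac{\zeta_k}{|k|}\,e^{ik\cdot x}\,,
\end{equation}
where the $\zeta_k$ are standard complex Gaussians, independent except that $\zeta_{-k}$ is the conjugate of $\zeta_k$. Hence $\sigma^2=\lambda_N^2\,\E[\bar\Psi(x)^2]$ does not depend on $x$, and
\[
\lim_{M\to\infty}\sigma^2=\frac{\lambda_N^2}{(2\pi)^2}\int_{\R^2}\frac{\hat\rho(k)^2}{|k|^2}\dd k\le\frac{\lambda_N^2}{2\pi}\int_{1/N}^N\frac{\mathrm dr}r=\frac{\hat\lambda^2}{\pi}\,.
\]
Since $\pi>3$, we may assume from now on that $M$ is so large that $12\sigma^2\le4\hat\lambda^2$.

The Hermite polynomials are eigenfunctions of $\cL_0$, with negative eigenvalues except for the constants. So $\cL_0$ is invertible on polynomials of mean zero, $a-\cL_0$ is invertible on all polynomials for $a>0$, and both inverses preserve the degree.

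\begin{lemma}\label{l:div}
For all polynomials $f,g$,
\begin{equation}\label{e:div}
\langle f,\cA g\rangle=\E\big[\cT(\Psi,Df,Dg)\big]\,.
\end{equation}
In particular, $\E[\cA g]=0$ and $\langle g,\cA g\rangle=0$. If $g$ has degree at most $2$, then $h=(-\cL_0)^{-1}\cA g$ satisfies
\begin{equation}\label{e:sector}
\cE(h)\le4\hat\lambda^2\,\cE(g)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_{jl}=\cT(\Psi,e_j,e_l)$, so that $\cA g=\sum_{j,l}u_jJ_{jl}\,\partial_lg$. By Lemma~\ref{l:T}, the matrix $J$ is antisymmetric and $\partial_jJ_{jl}=\cT(e_j,e_j,e_l)=0$. Gaussian integration by parts in $u_j$ gives
\[
\langle f,\cA g\rangle=\sum_{j,l}\E\big[\partial_jf\,J_{jl}\,\partial_lg\big]+\sum_{j,l}\E\big[f\,J_{jl}\,\partial_j\partial_lg\big]\,.
\]
The last sum vanishes by antisymmetry, which proves~\eqref{e:div}.

If $g$ has degree at most $2$, then $\nabla^2\overline{Dg}(x)$ is Gaussian for each $x$. Applying~\eqref{e:gauss} and integrating over $x$,
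\[
\E\big\|\lambda_N\bar\Psi\,\nabla^2\overline{Dg}\big\|^2\le3\sigma^2\,\E\big\|\nabla^2\overline{Dg}\big\|^2\le6\sigma^2\cE(g)\,.
\]
By~\eqref{e:div}, \eqref{e:T1} and the Cauchy--Schwarz inequality,
\[
\cE(h)=\langle h,\cA g\rangle\le\big(2\cE(h)\big)^{1/2}\big(6\sigma^2\cE(g)\big)^{1/2}\,,
\]
so that $\cE(h)\le12\sigma^2\cE(g)\le4\hat\lambda^2\cE(g)$.
\end{proof}

\subsection{Tightness and upper bound}

\begin{proposition}\label{p:upper}
There is a universal constant $C_0$ such that, for all $N\geq 2$, $s\le t$ and $\phi\in\cS(\R^2)$,
\begin{align*}
\Ex\big[|\cB^N_t(\phi)-\cB^N_s(\phi)|^2\big]&\le4\hat\lambda^2(t-s)\|\phi\|_{\dot H^2}^2\,,\\
\Ex\big[|\cB^N_t(\phi)-\cB^N_s(\phi)|^4\big]&\le C_0\hat\lambda^4(t-s)^2\|\phi\|_{\dot H^2}^4\,.
\end{align*}
Moreover, the pairs $(\omega^N,\cB^N)$ are tight in $C([0,T],\cS'(\R^2))^2$ for every $T>0$.
\end{proposition}

\begin{proof}
The function $F$ in~\eqref{e:F} equals $\cA g$, where $g$ is the linear form with $Dg=-\phi_M$. By Lemma~\ref{l:div}, the quadratic polynomial $h=(-\cL_0)^{-1}F$ satisfies $\cE(h)\le2\hat\lambda^2\|\Delta\phi_M\|^2$. By~\eqref{e:sum},
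\[
\cB^{N,M}_t(\phi)-\cB^{N,M}_s(\phi)=\tfrac12\cM_{s,t}(h)+\tfrac12\hat\cM_{s,t}(h)\,.
\]
Each of the two martingale increments has second moment $2(t-s)\cE(h)$. By the Burkholder--Davis--Gundy inequality, stationarity and~\eqref{e:gauss}, its fourth moment is at most a universal constant times
\[
(t-s)^2\,\E\|\Delta Dh\|^4\le3(t-s)^2\big(2\cE(h)\big)^2\,.
\]
Letting $M\to\infty$ proves both bounds.

In~\eqref{e:weak}, the increments over $[s,t]$ of the linear drift and of the noise have $L^4$ norms at most $3^{1/4}(t-s)\|\nabla\Delta\phi\|_{L^2}$ and $3^{1/4}(t-s)^{1/2}\|\Delta\phi\|_{L^2}$, respectively. The law of $\omega^N_0$ does not depend on $N$. By Kolmogorov's criterion, $\omega^N(\phi)$ and $\cB^N(\phi)$ are tight in $C([0,T],\R)$ for each $\phi$. Mitoma's theorem~\cite{Mit} states that this implies tightness in $C([0,T],\cS'(\R^2))$.
\end{proof}

\subsection{Lower bound on the nonlinearity}

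\begin{lemma}\label{l:Y}
Let $t>0$ and let $G$ be a polynomial of degree at most $2$. There is a random variable $Y$ such that $\Ex[Y\,|\,X_s]=G(X_s)$ for every $s\in[0,t]$, and
\[
\Ex[Y^2]\le(1+4\hat\lambda^2)\,\big\langle G,(1-\tfrac t2\cL_0)G\big\rangle\,.
\]
\end{lemma}

\begin{proof}
Let $h=(-\cL_0)^{-1}\cA G$ and $f=G+h$, so that $\cL_0f=(\cL_0-\cA)G$. We take
\[
Y=G(X_0)+\tfrac12\cM_{0,t}(f)\,.
\]
Fix $s\in[0,t]$. By~\eqref{e:sum} and the definition~\eqref{e:mart} of $\hat\cM_{0,s}(G)$,
\[
\tfrac12\cM_{0,s}(f)+\tfrac12\hat\cM_{0,s}(f)=-\int_0^s(\cL_0-\cA)G(X_\tau)\dd\tau=G(X_s)-G(X_0)+\hat\cM_{0,s}(G)\,.
\]
Therefore
\[
Y=G(X_s)+\hat\cM_{0,s}\big(G-\tfrac12f\big)+\tfrac12\cM_{s,t}(f)\,,
\]
and the last two terms have mean zero given $X_s$. This proves the first claim.

For the second, $\Ex[Y^2]=\langle G,G\rangle+\frac t2\cE(f)$. Since $-\langle G,\cL_0h\rangle=\langle G,\cA G\rangle=0$, we have $\cE(f)=\cE(G)+\cE(h)$, and this is at most $(1+4\hat\lambda^2)\cE(G)$ by~\eqref{e:sector}.
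\end{proof}

\begin{proposition}\label{p:lower}
For all $t>0$ and $\phi\in\cS(\R^2)$,
\[
\liminf_{N\to\infty}\Ex\big[|\cB^N_t(\phi)|^2\big]\ge\frac{c_\rho^6\,\hat\lambda^2}{4\pi(1+4\hat\lambda^2)}\;t\,\|\phi\|_{\dot H^2}^2\,.
\]
\end{proposition}

\begin{proof}
Let $F$ be as in~\eqref{e:F}, and set $G=(\frac2t-\cL_0)^{-1}F$ and $Q=\langle F,G\rangle\geq0$. The random variable $Y$ of Lemma~\ref{l:Y} satisfies
\[
\Ex\big[Y\,\cB^{N,M}_t(\phi)\big]=\int_0^t\Ex\big[G(X_s)F(X_s)\big]\dd s=tQ\,,\qquad \Ex[Y^2]\le(1+4\hat\lambda^2)\,\frac{tQ}2\,.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\Ex\big[|\cB^{N,M}_t(\phi)|^2\big]\ge\frac{2tQ}{1+4\hat\lambda^2}\,.
\end{equation}

It remains to compute $Q$. Inserting~\eqref{e:Psi} into~\eqref{e:T2} and symmetrising, we find
\[
F=\frac{\lambda_N}{|\T^2_M|}\sum_{\ell,m}\cK_{\ell,m}\,\hat\phi(-\ell-m)\,\zeta_\ell\zeta_m\,,\qquad
\cK_{\ell,m}=\hat\rho(\ell)\hat\rho(m)\hat\rho(\ell+m)\,\frac{(\ell^\perp\cdot m)(|m|^2-|\ell|^2)}{2|\ell||m|}\,.
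\]
Only terms with $\ell+m\ne0$ contribute, and for these $\cL_0(\zeta_\ell\zeta_m)=-\frac12(|\ell|^2+|m|^2)\zeta_\ell\zeta_m$. By Wick's formula,
\[
Q=\frac{2\lambda_N^2}{|\T^2_M|^2}\sum_{\ell,m}\frac{\cK_{\ell,m}^2\,|\hat\phi(\ell+m)|^2}{\frac2t+\frac12(|\ell|^2+|m|^2)}\,.
\]
This is a Riemann sum of a continuous function with compact support. In the variables $\ell=\frac k2+p$ and $m=\frac k2-p$, its limit as $M\to\infty$ is
\[
Q_N=\frac{2\lambda_N^2}{(2\pi)^4}\int_{\R^2}|\hat\phi(k)|^2\int_{\R^2}\frac{\big(\hat\rho(\ell)\hat\rho(m)\hat\rho(k)\big)^2\,(p^\perp\cdot k)^2(p\cdot k)^2}{|\ell|^2|m|^2\big(\frac2t+\frac14|k|^2+|p|^2\big)}\dd p\dd k\,.
\]
Fix $k\ne0$ and restrict the inner integral to $\log N\le|p|\le N/3$. For large $N$, the three factors $\hat\rho$ are at least $c_\rho$ in absolute value on this annulus, and the denominator is $(1+o(1))|p|^6$ uniformly. In polar coordinates, the inner integral is therefore at least
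\[
(1-o(1))\,c_\rho^6\,|k|^4\int_0^{2\pi}\sin^2\!\alpha\,\cos^2\!\alpha\dd\alpha\int_{\log N}^{N/3}\frac{\mathrm dr}r=(1-o(1))\,\frac\pi4\,c_\rho^6\,|k|^4\log N\,.
\]
Fatou's lemma and Plancherel's identity give $\liminf_NQ_N\ge\frac1{8\pi}c_\rho^6\hat\lambda^2\|\phi\|_{\dot H^2}^2$. We conclude by letting first $M\to\infty$ and then $N\to\infty$ in~\eqref{e:cs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tightness is part of Proposition~\ref{p:upper}. Along a convergent subsequence, $\cB^N_t(\phi)$ converges in law to $\cB_t(\phi)$ with bounded fourth moments, so the second moments converge as well. Propositions~\ref{p:upper} and~\ref{p:lower} then give~\eqref{e:fixed}. Finally, \eqref{e:laplace} follows from $\int_0^\infty te^{-\kappa t}\dd t=\kappa^{-2}$ and $C\ge4$.
\end{proof}

\begin{thebibliography}{KRYZ25}

\bibitem[CES21]{CES} G.~Cannizzaro, D.~Erhard and P.~Sch\"onbauer. 2D anisotropic KPZ at stationarity: scaling, tightness and nontriviality. \emph{Ann. Probab.} 49 (2021).

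\bibitem[CGT24]{CGT} G.~Cannizzaro, M.~Gubinelli and F.~Toninelli. Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$. \emph{Comm. Math. Phys.} 405 (2024).

\bibitem[CK21]{CK} G.~Cannizzaro and J.~Kiedrowski. Stationary stochastic Navier--Stokes on the plane at and above criticality. arXiv:2110.03959 (2021).

\bibitem[CKM26]{CKM} G.~Cannizzaro, T.~Klose and Q.~Moulard. Superdiffusive central limit theorem for a class of driven diffusive systems at the critical dimension. arXiv:2601.05945 (2026).

\bibitem[DG22]{DG} C.~Dieball and A.~Godec. Direct route to thermodynamic uncertainty relations and their saturation. arXiv:2208.06402 (2022).

\bibitem[DG25]{DG2} C.~Dieball and A.~Godec. Thermodynamic correlation inequalities for finite times and transients. arXiv:2503.10599 (2025).

\bibitem[DGS23]{DGS} A.~Dechant, J.~Garnier-Brun and S.-i.~Sasa. Thermodynamic bounds on correlation times. arXiv:2303.13038 (2023).

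\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[FP94]{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.} 54 (1994).

\bibitem[FQ15]{FQ} T.~Funaki and J.~Quastel. KPZ equation, its renormalization and invariant measures. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 3 (2015).

\bibitem[GJ13]{GJ} M.~Gubinelli and M.~Jara. Regularization by noise and stochastic Burgers equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).

\bibitem[GT20]{GT} M.~Gubinelli and M.~Turra. Hyperviscous stochastic Navier--Stokes equations with white noise invariant measure. \emph{Stoch. Dyn.} 20 (2020).

\bibitem[JP24]{JP} R.~Jin and N.~Perkowski. Fractional stochastic Landau--Lifshitz Navier--Stokes equations in dimension $d\ge3$: existence and (non-)triviality. arXiv:2403.04911 (2024).

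\bibitem[KLO12]{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem[KRYZ25]{KRYZ} S.~Kotitsas, M.~Romito, Z.~Yang and X.~Zhu. Gaussian fluctuations for the stochastic Landau--Lifshitz Navier--Stokes equation in dimension $d\ge2$. arXiv:2512.04567 (2025).

\bibitem[LQSY04]{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004).

\bibitem[LZ88]{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem[Mit83]{Mit} I.~Mitoma. Tightness of probabilities on $C([0,1];\cS')$ and $D([0,1];\cS')$. \emph{Ann. Probab.} 11 (1983).

\bibitem[Yud63]{Yud} V.~I.~Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3 (1963).

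\end{thebibliography}

\end{document}
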